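\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cS}{{\mathcal S}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exml}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Hodge classes and deformations of K\"ahler manifolds}
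\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Voisin showed that a Hodge class on a compact K\"ahler manifold need not be a combination of Chern classes of coherent sheaves. Her classes become algebraic once the manifold is suitably deformed. We construct Hodge classes which do not come from coherent sheaves on any deformation. In one example the class remains Hodge, and never comes from coherent sheaves, along every chain of K\"ahler deformations and bimeromorphic maps.
\end{abstract}

\maketitle

\section{Introduction}

The Hodge conjecture can be stated for any compact K\"ahler manifold, but in that generality the classes of subvarieties are too few: a complex torus may carry a line bundle with nonzero Chern class and contain no divisor \cite{Zu}. The Chern classes of coherent sheaves span a larger space, which on a projective manifold is again the space of algebraic classes. Voisin \cite{Vo1} proved that this space is also too small. On a very general four-dimensional torus of Weil type there are nonzero Hodge classes of degree $4$, while every coherent sheaf has $c_2=0$.

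This failure disappears when the complex structure is allowed to move. Voisin's tori deform, with their Weil classes remaining Hodge, to the fourth power of the elliptic curve $\C/\Z[i]$, where these classes are polynomials in divisor classes. There remains a weaker form of the conjecture:

\smallskip
{\it Are the rational Hodge classes of a compact K\"ahler manifold $X$ generated by Chern classes of coherent sheaves on some deformation of $X$?}
\smallskip

\noindent
We recall this question being attributed to Voisin in connection with \cite{Vo1}, although it does not appear in the arXiv version of that paper. We know of no earlier answer.

The answer is negative, and it stays negative when the question is weakened further:
(i) there is a Hodge class on a four-dimensional torus which does not come from coherent sheaves on any deformation (Theorem \ref{t.torus});
(ii) there is a class on an eightfold which is Hodge on every deformation, and is not even a sum of classes coming from sheaves on different deformations (Theorem \ref{t.blowup});
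(iii) there is a class on a manifold of dimension $12$ which is Hodge, and does not come from sheaves, after any finite sequence of K\"ahler deformations and bimeromorphic maps (Theorem \ref{t.chain}).
In (i) and (ii) the deformations need be neither small nor K\"ahler.

The closest earlier work is Voisin's. The use of the Bogomolov inequality to control sheaves on a torus is from \cite{Vo1}; see also \cite{Ve}. Those papers assume that the N\'eron--Severi group vanishes. For (i) and (iii) we need many line bundles in order to fix the complex structure, and we prove a structure theorem for sheaves which allows this (Theorem \ref{t.sheaves}). The manifold in (ii) is the blow-up of \cite{Vo2}, applied to our torus, and its rigidity is proved by the argument of Deligne given there. Products of $\bP^1$-bundles over tori were brought to the Kodaira problem in \cite{DEP}, and the second Chern class of a projective bundle is used in \cite{Vo3} to constrain all bimeromorphic models of one manifold. For (iii) we construct an invariant, a space of slopes of direct images, which survives both deformation and bimeromorphic change.

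Section \ref{s.classes} introduces analytic classes and states the three main theorems. Section \ref{s.tori} describes the tori on which the examples are built and states our results on their Hodge classes and sheaves. The proofs are collected in Section \ref{s.proofs}.

\section{Analytic classes and deformations} \label{s.classes}

\subsection{Analytic classes}
Manifolds are connected. For a compact K\"ahler manifold $Y$ we write $\Hdg^{2k}(Y)$ for the space of rational classes of type $(k,k)$, and $\NS(Y)=\Hdg^2(Y)$. Thus $\NS(Y)$ always has rational coefficients.

A coherent sheaf on a compact complex manifold has a Chern character in rational cohomology, defined through a real-analytic resolution \cite{AH}. It is compatible with derived pullback. For a holomorphic map $f\colon Z\to Y$ of compact complex manifolds, the Riemann--Roch theorem \cite{Le} states that
\begin{equation} \label{e.rr}
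\ch(Rf_*\cF)\td(Y)=f_*\bigl(\ch(\cF)\td(Z)\bigr).
\end{equation}
Since our results are negative, we adopt a generous definition.

\begin{defn}
Let $Y$ be a compact complex manifold. A class in $H^*(Y,\Q)$ is {\it analytic} if it is a rational combination of classes
$$f_*\bigl(c_1(L_1)\cdots c_1(L_j)\bigr),$$
where $f\colon Z\to Y$ is a holomorphic map from a compact complex manifold, $j\ge0$, and $L_1,\dots,L_j$ are holomorphic line bundles on $Z$.
\end{defn}

Analytic classes are preserved by pushforward and by multiplication with first Chern classes of line bundles. On a K\"ahler manifold they are Hodge classes, being represented by closed currents of type $(k,k)$. The next lemma is a variant of an observation in the introduction of \cite{Vo1}.

\begin{lemma} \label{l.analytic}
Classes of subvarieties, and polynomials in the Chern classes of coherent sheaves, are analytic. On a complex torus, the analytic classes of degree $2k$ are spanned by the classes $\ch_k(\cF)$ with $\cF$ coherent.
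\end{lemma}

\subsection{Results on deformations}
A {\it family} is a proper holomorphic submersion onto a disc. The cohomology rings of its fibers are canonically identified. A {\it deformation} of $X$ is a manifold $Y$ together with a finite chain of families joining $X$ to $Y$, and we use the chain to identify $H^*(Y,\Q)$ with $H^*(X,\Q)$. This includes parallel transport along any path in a smooth proper family over a connected base.

\begin{thm} \label{t.torus}
There exist a complex torus $B$ of dimension $4$ and a class $\alpha\in\Hdg^4(B)$ which is not analytic on any deformation of $B$. Moreover, if $Y$ is a compact K\"ahler manifold, then no isomorphism of graded algebras $H^*(B,\Q)\to H^*(Y,\Q)$ takes $\alpha$ to an analytic class.
\end{thm}

The class $\alpha$ is the sum of a class which is analytic on $B$ and a Weil class, which is analytic on another torus. The second theorem excludes such sums.

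\begin{thm} \label{t.blowup}
There exist a compact K\"ahler manifold $X$ of dimension $8$ and a class $\beta\in H^4(X,\Q)$ such that:
\begin{itemize}
\item[(i)] every deformation of $X$ has a Hodge decomposition, in which $\beta$ has type $(2,2)$;
\item[(ii)] $\beta$ does not lie in the subspace of $H^4(X,\Q)$ spanned by the analytic classes of all deformations of $X$.
\end{itemize}
\end{thm}

Say that compact K\"ahler manifolds $X$ and $Y$ are {\it linked} if they are joined by a finite chain of compact K\"ahler manifolds, in which consecutive members are either bimeromorphic or fibers of a family all of whose fibers are K\"ahler. Such a chain identifies $H^1(X,\Q)$ with $H^1(Y,\Q)$. An element of $\bigwedge^4H^1(X,\Q)$ therefore defines, by cup product, a class on $Y$.

\begin{thm} \label{t.chain}
There exist a compact K\"ahler manifold $X$ of dimension $12$ and an element $W\in\bigwedge^4H^1(X,\Q)$ such that, on every manifold linked to $X$, the class defined by $W$ is a Hodge class and is not analytic.
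\end{thm}

\begin{remark}
In dimension at most $2$ every Hodge class is analytic, by the Lefschetz theorem on $(1,1)$-classes. We do not settle the question of the introduction for threefolds, or for simply connected manifolds.
\end{remark}

\section{Tori and coherent sheaves} \label{s.tori}

\subsection{Tori}
The polynomial $z^4+z+1$ has no real root and has discriminant $229$. Its Galois group is $S_4$, since it is irreducible modulo $2$ and has an irreducible cubic factor modulo $3$. Number its roots so that $\theta_2=\overline{\theta_1}$ and $\theta_4=\overline{\theta_3}$. Let
$$K=\Q(\theta,\iota),\qquad \theta^4+\theta+1=0,\quad \iota^2=-1.$$
The only quadratic subfield of $\Q(\theta_1,\dots,\theta_4)$ is $\Q(\sqrt{229})$. So $K$ has degree $8$, and its Galois closure has group $S_4\times\Z/2$.

Let $x_s,y_s$ ($1\le s\le4$) be the primitive idempotents of $K\otimes\C$, labelled so that $(\theta,\iota)$ acts by $(\theta_s,i)$ on $x_s$ and by $(\theta_s,-i)$ on $y_s$. The group $\Aut(\C)$ permutes them through $S_4\times\Z/2$: the first factor permutes the indices, and the second exchanges $x_s$ with $y_s$. The complex conjugates of $x_1,x_2,y_3,y_4$ are $y_2,y_1,x_4,x_3$. Hence
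$$K^{1,0}=\langle x_1,x_2,y_3,y_4\rangle$$
defines a Hodge structure of weight one on $K$. Let $B$ be the complex torus with $H^1(B,\Z)=\Z[\theta,\iota]$ and this Hodge structure. The ring $\Z[\theta,\iota]$ acts on $B$.

\begin{defn}
A {\it $K$-torus} is a complex torus $T$ with an isomorphism of Hodge structures $H^1(T,\Q)\simeq K^r$, for some $r\ge1$.
\end{defn}

For such a torus put
$$U_s=x_sH^1(T,\C),\qquad U'_s=y_sH^1(T,\C),\qquad H_s=U_s\oplus U'_s.$$
We write exterior products by juxtaposition, and set $N_s=U_sU'_s\subset H^2(T,\C)$.

Grade $H^*(T,\C)$ by $\Z^4$, giving $U_s$ the {\it weight} $e_s$ and $U'_s$ the weight $-e_s$. A class of weight $(n_1,\dots,n_4)$ has type $(p,q)$ with $p-q=n_1+n_2-n_3-n_4$. The set of weights occurring in a rational class is stable under $S_4$. Thus a rational class is Hodge exactly when all its weights satisfy $n_1=n_2=n_3=n_4$. The sum of these weight spaces is defined over $\Q$, so
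\begin{align}
\NS(T)\otimes\C&=\bigoplus_sN_s, \label{e.ns}\\
\Hdg^4(T)\otimes\C&=\bigoplus_{s<t}N_sN_t\ \oplus\ \bigoplus_s\bigl({\textstyle\bigwedge^2}U_s\bigr)\bigl({\textstyle\bigwedge^2}U'_s\bigr) \label{e.hdg}\\
&\qquad\oplus\ U_1U_2U_3U_4\ \oplus\ U'_1U'_2U'_3U'_4. \notag
\end{align}
Polynomials in classes of $\NS(T)$ have weight zero. The last two summands of (\ref{e.hdg}) have nonzero weight.

\begin{exml} \label{e.weil}
On $B$, put $\varepsilon_s=x_sy_s$ and
$$q=\sum_{s<t}(\theta_s+\theta_t)\,\varepsilon_s\varepsilon_t,\qquad
w=\sqrt{229}\,(x_1x_2x_3x_4+y_1y_2y_3y_4).$$
Both are fixed by $\Aut(\C)$, so they are Hodge classes. The class $q$ has weight zero, and $w$ is a Weil class for the action of $\Q(\iota)$.
\end{exml}

\begin{exml} \label{e.M}
Let $r=2$, and let $x_s^j,y_s^j$ ($j=1,2$) be the evident bases of $U_s$ and $U'_s$. Let $\sigma_s\colon K\to\C$ send $(\theta,\iota)$ to $(\theta_s,i)$. A matrix $C\in M_2(K)$ which is Hermitian for the extension $K/\Q(\theta)$ defines a rational class
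$$\ell(C)=i\sum_{s,j,k}\sigma_s(C_{jk})\,x_s^jy_s^k\in\NS(T).$$
Let $M\subset\NS(T)$ be the $\Q$-span of the classes of
\begin{gather*}
C_0=\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad
C_1=\theta\begin{pmatrix}0&1\\1&0\end{pmatrix},\\
C_2=\theta^2\begin{pmatrix}0&-\iota\\ \iota&0\end{pmatrix},\qquad
C_3=\theta^3\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\end{gather*}
Each projection $M\otimes\C\to N_s$ is an isomorphism.
\end{exml}

For $Q\in S^2\NS(T)$, let $\overline Q$ denote its image in $H^4(T,\Q)$. The {\it support} of $Q$ is the smallest subspace $D\subset\NS(T)$ with $Q\in S^2D$.

\begin{prop} \label{p.rigidB}
For all but finitely many $c\in\Q$, the only Hodge structures of type $\{(1,0),(0,1)\}$ on $K$ for which $q+cw$ has type $(2,2)$ are the given one and its complex conjugate.
\end{prop}

\begin{prop} \label{p.rigidM}
Let $r=2$, and let $Q\in S^2\NS(T)$ have support $M$.
\begin{itemize}
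\item[(i)] There are only finitely many Hodge structures of type $\{(1,0),(0,1)\}$ on $K^2$ for which $\overline Q$ has type $(2,2)$.
\item[(ii)] If $Q'\in S^2\NS(T)$ has support of dimension at most $4$ and $\overline{Q'}=\overline Q$, then $Q'$ has support $M$.
\end{itemize}
\end{prop}

\subsection{Coherent sheaves}
Let $T$ be a $K$-torus, and let $\cS$ be the quotient of the category of coherent sheaves on $T$ by the torsion sheaves. Its objects have finite length, because the rank is additive. We identify cohomology classes on $T$ with constant forms. A vector bundle is {\it projectively flat of slope} $\ell\in\NS(T)$ if it has a Hermitian metric with curvature $\frac{i}{2\pi}\Theta=\ell\cdot\mathrm{id}$. If it has rank $\rho$, its Chern character is $\rho e^{\ell}$.

\begin{thm} \label{t.sheaves}
Let $T$ be a $K$-torus.
\begin{itemize}
\item[(i)] Every proper analytic subset of $T$ has codimension at least $3$. In particular, $c_1$ and $\ch_2$ are defined on $\cS$.
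\item[(ii)] Every simple object of $\cS$ is represented by a projectively flat bundle.
\item[(iii)] Call an object pure of slope $\ell$ if all its simple factors have slope $\ell$. Every object of $\cS$ is a direct sum of pure objects.
\item[(iv)] The tensor product of pure objects of slopes $\ell$ and $\ell'$ is pure of slope $\ell+\ell'$.
\end{itemize}
\end{thm}

If the simple factors of $\cF$ have ranks $\rho_j$ and slopes $\ell_j$, then
\begin{equation} \label{e.ch}
c_1(\cF)=\sum\rho_j\ell_j,\qquad \ch_2(\cF)=\tfrac12\sum\rho_j\ell_j^2.
\end{equation}
Together with Lemma \ref{l.analytic}, this gives:

\begin{cor} \label{c.weight}
Every analytic class of degree $4$ on a $K$-torus has weight zero.
\end{cor}

\section{Proofs of results} \label{s.proofs}

\subsection{Chern classes are analytic}
We prove Lemma \ref{l.analytic}. Classes of subvarieties are analytic by resolution of singularities. A polynomial in the Chern classes of vector bundles is analytic, since it is the pushforward from a product of flag bundles of a polynomial in first Chern classes.

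A coherent sheaf on an irreducible subvariety of $Y$ becomes locally free, modulo torsion, on a suitable resolution. By induction on the dimension of the support, the Grothendieck group of coherent sheaves on $Y$ is generated by classes $Rf_*E$, with $E$ a vector bundle on a compact manifold. So (\ref{e.rr}) shows that $\ch_k(\cF)$ is analytic for every coherent $\cF$. The formula
$$\ch_k(\cF)\cdot f_*\bigl(c_1(L_1)\cdots c_1(L_j)\bigr)=f_*\bigl(\ch_k(Lf^*\cF)\,c_1(L_1)\cdots c_1(L_j)\bigr)$$
then shows that analytic classes are stable under multiplication by $\ch_k(\cF)$. This proves the first assertion.

Suppose $Y$ is a torus and $f_*(c_1(L_1)\cdots c_1(L_j))$ has degree $2k$. By (\ref{e.rr}), the class $\ch_k\bigl(Rf_*(L_1^{n_1}\otimes\cdots\otimes L_j^{n_j})\bigr)$ is a polynomial in $n_1,\dots,n_j$, and the given class is the coefficient of $n_1\cdots n_j$. It therefore lies in the span of the values of this polynomial. \qed

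\subsection{Sheaves on $K$-tori}
Let $T$ be a $K$-torus of dimension $n$. Its tangent space is $V_1\oplus V_2\oplus V_3\oplus V_4$, with summands dual to $U_1,U_2,U'_3,U'_4$. Fix a constant K\"ahler form $\omega_0$ for which the $V_s$ are orthogonal.

The group $U(1)^4$, acting by scalars on the $V_s$, preserves $\omega_0$. It acts by a nontrivial character on each $N_s$, and on each summand of (\ref{e.hdg}) which is not of the form $N_sN_t$ with $s<t$. These spaces therefore pair to zero with the complementary power of $\omega_0$. In particular,
\begin{equation} \label{e.primitive}
\int_T\ell\,\omega_0^{n-1}=0\qquad\text{for all }\ell\in\NS(T).
\end{equation}

\begin{lemma} \label{l.positive}
Let $\gamma\in\Hdg^4(T)$ satisfy $\int_T\gamma\,\omega^{n-2}\ge0$ for every K\"ahler class $\omega$. Then $\int_T\gamma\,\omega_0^{n-2}=0$.
\end{lemma}

\begin{proof}
Let $\gamma_{st}$ be the component of $\gamma$ in $N_sN_t$. It suffices to show that $\gamma_{st}=0$ for all $s<t$. Since $\gamma$ is rational and $S_4$ permutes the pairs transitively, it is enough to treat $\gamma_{13}$.

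Let $\omega$ tend to a semipositive form of rank $n-2$. We find that $\gamma$ is nonnegative on the kernel of that form, hence on every complex $2$-plane. Take the plane spanned by
$$u=\lambda u_1+u_2,\qquad v=\mu v_3+v_4,$$
where $u_s,v_s\in V_s$ and $|\lambda|=|\mu|=1$. Each of the spaces $U_1+U_2$, $U'_1+U'_2$, $U_3+U_4$, $U'_3+U'_4$ restricts on this plane to a space of dimension at most one. So only $\gamma_{13}$, $\gamma_{14}$, $\gamma_{23}$, $\gamma_{24}$ contribute to $\gamma(u,iu,v,iv)$. As functions of $(\lambda,\mu)$, their contributions are constant multiples of $\lambda\mu$, $\lambda\bar\mu$, $\bar\lambda\mu$, $\bar\lambda\bar\mu$, respectively.

The sum is nonnegative and has mean zero, so all four coefficients vanish. The first is, up to a nonzero constant, the value of the multilinear form $\gamma_{13}$ on $u_1,\bar u_2,v_3,\bar v_4$. These vectors are arbitrary, so $\gamma_{13}=0$.
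\end{proof}

We use the following theorem of Bando and Siu \cite[Cor.~3]{BS}. Let $\cF$ be a stable reflexive sheaf of rank $\rho$ on a compact K\"ahler manifold $(Y,\omega)$ of dimension $n$, and put $\Delta(\cF)=2\rho c_2-(\rho-1)c_1^2$. Then $\int\Delta(\cF)\,\omega^{n-2}\ge0$. If equality holds, $\cF$ is locally free and has a projectively flat Hermitian metric.

\begin{proof}[Proof of Theorem \ref{t.sheaves}]
(i) A subvariety has positive volume for every K\"ahler class. Codimension $1$ is excluded by (\ref{e.primitive}), and codimension $2$ by Lemma \ref{l.positive}.

(ii) A simple object is represented by a reflexive sheaf $\cF$ with no nonzero subsheaf of smaller rank. Such a sheaf is stable for every K\"ahler class. The inequality of Bando and Siu allows us to apply Lemma \ref{l.positive} to $\Delta(\cF)$, so equality holds for $\omega_0$. Thus $\cF$ is a projectively flat Hermitian bundle. A conformal change of metric makes its curvature constant.

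(iii) As objects have finite length, it suffices to split every extension in $\cS$ of $E$ by $E'$, where $E$ and $E'$ are projectively flat of different slopes $\ell$ and $\ell'$. The bundle $G=E^\vee\otimes E'$ is projectively flat of slope $\delta=\ell'-\ell\ne0$. Since $\delta$ is rational, all four of its components in (\ref{e.ns}) are nonzero. Its Hermitian form is thus an orthogonal sum of nonzero traceless forms on $V_1\oplus V_2$ and on $V_3\oplus V_4$. It has at least two negative eigenvalues.

Choose a flat K\"ahler metric in which the eigenvalues $\delta_1,\dots,\delta_n$ of $\delta$ satisfy $\delta_1=\delta_2=-1$ and $|\delta_k|<1/n$ for $k>2$. Let $\eta=\sum\eta_j\,d\bar z_j$ be a harmonic $G$-valued $(0,1)$-form, written in unitary coordinates diagonalizing $\delta$. The Bochner--Kodaira--Nakano inequality \cite[Ch.~VII]{De} gives
$$0\ \ge\ \sum_j\Bigl(-\sum_{k\ne j}\delta_k\Bigr)\|\eta_j\|^2.$$
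Every coefficient is positive, so $H^1(T,G)=0$.

Represent the extension by a coherent sheaf $\cF$. Outside an analytic set $Z$ of codimension at least $3$, it is an extension of the bundle $E$ by $E'$. For such $Z$, Scheja's theorem \cite{Sc} gives $H^1(T\smallsetminus Z,G)=H^1(T,G)=0$. So there is a retraction $\cF\to E'$ over $T\smallsetminus Z$. It extends to $T$ by Hartogs' theorem, and this splits the extension in $\cS$.

(iv) The tensor product is exact on $\cS$, so we may assume that both objects are projectively flat bundles. Their product has Chern character $\rho e^{\mu}$ with $\mu=\ell+\ell'$. If its simple factors have ranks $\rho_j$ and slopes $\mu_j$, then (\ref{e.ch}) gives $\sum\rho_j(\mu_j-\mu)^2=0$ in $H^4(T,\Q)$. The classes $\mu_j-\mu$ are primitive by (\ref{e.primitive}). By the Hodge index theorem they all vanish.
\end{proof}

\subsection{Classes which determine the complex structure}
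An endomorphism $A$ of $H^1(T,\C)$ acts on $H^*(T,\C)$ as a derivation. If a class has type $(2,2)$ for some Hodge structure on $H^1$, then it is annihilated by the corresponding complex structure $J$, which acts by $i$ on $H^{1,0}$ and by $-i$ on $H^{0,1}$. So we compute annihilators.

Write $A=A^d+\sum_{s<t}A_{st}$, with
$$A^d\in\bigoplus_s\End(H_s),\qquad A_{st}\in\Hom(H_s,H_t)\oplus\Hom(H_t,H_s).$$
Suppose $\gamma$ has even degree in each $H_s$. Then so does $A^d\gamma$, whereas $A_{st}\gamma$ has odd degree exactly in $H_s$ and $H_t$. Hence $A\gamma=0$ if and only if $A^d$ and all the $A_{st}$ annihilate $\gamma$.

\begin{proof}[Proof of Proposition \ref{p.rigidB}]
We first show that the annihilator of $q$ is $\mathfrak s=\bigoplus_s\mathfrak{sl}(H_s)$. Put $c_{st}=\theta_s+\theta_t$. These numbers are nonzero, since they are Galois conjugate and do not all vanish. With $\tau_s=\tr(A^d|H_s)$ we have
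$$A^dq=\sum_{s<t}c_{st}(\tau_s+\tau_t)\,\varepsilon_s\varepsilon_t,$$
which is zero exactly when all $\tau_s$ are zero.

The map $A_{12}$ is determined by the elements $u=A_{12}\varepsilon_1$ and $v=A_{12}\varepsilon_2$ of $H_1H_2$, and
$$A_{12}q=(c_{13}u+c_{23}v)\,\varepsilon_3+(c_{14}u+c_{24}v)\,\varepsilon_4.$$
Now $c_{13}c_{24}-c_{14}c_{23}=(\theta_1-\theta_2)(\theta_4-\theta_3)\ne0$. So $A_{12}q=0$ forces $A_{12}=0$, and likewise for the other pairs. This proves the claim.

The annihilator of $w$ in $\mathfrak s$ is the space $\mathfrak t$ of maps
$$x_s\mapsto\lambda_sx_s,\qquad y_s\mapsto-\lambda_sy_s,\qquad \sum\lambda_s=0,$$
because the eight off-diagonal entries contribute distinct monomials to $Aw$. Choose complements, so that $\mathfrak s=\mathfrak s'\oplus\mathfrak t$ and $\End(K\otimes\C)=\mathfrak p\oplus\mathfrak s$. Consider the linear map
$$\mathfrak p\oplus\mathfrak s'\to H^4(B,\C),\qquad (A,A')\mapsto Aq+c\,Aw+A'w.$$
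It is injective for $c=0$. Indeed, $A'w$ lies in $H_1H_2H_3H_4$, while every monomial of $Aq$ is divisible by some $\varepsilon_s$. It is therefore injective for all but finitely many $c$. For $c\ne0$ its value is $(A+c^{-1}A')(q+cw)$. So for all but finitely many $c$, the annihilator of $q+cw$ is $\mathfrak t$.

If $J\in\mathfrak t$ is a complex structure on $K\otimes\R$, then $\lambda_s=\pm i$. The reality of $J$ gives $\lambda_1=\lambda_2$ and $\lambda_3=\lambda_4$. Hence $(\lambda_s)=\pm(i,i,-i,-i)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.rigidM}]
(i) Write $Q=\sum m_j^2$ for a basis $m_1,\dots,m_4$ of $M\otimes\C$. For each $s$, the components $m_{j,s}\in N_s$ form a basis of $N_s$. Suppose $A\overline Q=0$. We claim that $A$ annihilates $M$.

For $p\notin\{s,t\}$, the component of $\frac12A_{st}\overline Q$ in $H_s\otimes H_t\otimes\bigwedge^2H_p$ is $\sum_j(A_{st}m_j)\otimes m_{j,p}$. So $A_{st}m_j=0$ for all $j$. The equation $A^d\overline Q=0$ gives
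$$\sum_j(A^dm_{j,s})\otimes m_{j,t}+m_{j,s}\otimes(A^dm_{j,t})=0\qquad(s\ne t).$$
Thus $A^d$ preserves each $N_s$, and its matrices $D_s$ in the bases $(m_{j,s})$ satisfy $D_s+{}^tD_t=0$ for $s\ne t$. As there are at least three indices, the $D_s$ are equal and antisymmetric. So $A^d$ induces a traceless endomorphism $D$ of $M\otimes\C$.

Consider the quadratic form on $M\otimes\C$ which sends a class to the square, in the line $\bigwedge^4H_s$, of its component in $N_s$. On $\ell(C)$ it is proportional to $\det\sigma_s(C)$. Its matrix in the basis $\ell(C_0),\dots,\ell(C_3)$ is therefore proportional to
$$G_s=\diag(1,-\theta_s^2,-\theta_s^4,-\theta_s^6).$$
Since $A^d$ acts on $\bigwedge^4H_s$ by a scalar $\tau_s$, we have ${}^tDG_s+G_sD=\tau_sG_s$ in this basis. Multiplying by $G_s^{-1}$ and taking traces gives $\tau_s=0$. It follows that $D$ commutes with $G_1^{-1}G_3$.

The ratio $\theta_3/\theta_1$ is not a root of unity. Otherwise all ratios $\theta_s/\theta_t$ would be, all $\theta_s$ would have absolute value $1$, and $\theta$ would be a root of unity, contrary to the Galois group being $S_4$. So $G_1^{-1}G_3$ has distinct diagonal entries, and $D$ is diagonal. Then $G_sD=0$, so $D=0$. This proves the claim.

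Regard each $\ell(C)$ as a linear map $H^1(T,\C)^\vee\to H^1(T,\C)$. Then $\ell(C)\ell(C_0)^{-1}$ is multiplication by $C$ on $K^2\otimes\C$. By the claim, $A$ commutes with $C_1,C_2,C_3$. These generate $M_2(K)$ as a $\Q$-algebra, since $C_1^2=\theta^2$ generates $\Q(\theta)$ and $C_1C_2C_3=\iota\theta^6$. Hence $A$ is a scalar on each $U_s$ and each $U'_s$. For a complex structure these scalars are $\pm i$, which leaves finitely many possibilities.

(ii) Let $p_s$ be the projection onto $N_s$, and let $M'$ be the support of $Q'$. For $s\ne t$, the component of $\frac12\overline Q$ in $N_sN_t=N_s\otimes N_t$ is the isomorphism
$$Q_{st}=p_s\,Q\,{}^tp_t\colon N_t^\vee\to N_s.$$
By hypothesis $Q'_{st}=Q_{st}$. So $M'$ has dimension $4$, and each $p_s$ is an isomorphism on $M'\otimes\C$. For $t\notin\{1,s\}$, we have $p_s=Q_{st}Q_{1t}^{-1}p_1$ on $M\otimes\C$, and the same equations hold on $M'\otimes\C$. They define a space of dimension $4$, so $M'=M$.
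\end{proof}

\subsection{The torus and the blow-up}
The next lemma takes care of deformations which are not assumed to be K\"ahler. It follows the argument by which Catanese shows that deformations of tori are tori \cite{Ca}.

\begin{lemma} \label{l.large}
Let $X$ be a compact K\"ahler manifold whose Albanese map is bimeromorphic. Then every deformation $Y$ of $X$ has a Hodge decomposition, and admits a bimeromorphic holomorphic map to a complex torus inducing an isomorphism on $H^1(\,\cdot\,,\Z)$. The Hodge structure on $H^1$ varies continuously in families.
\end{lemma}

\begin{proof}
Let $n=\dim X$, so that $b_1(Y)=2n$. Suppose that $Y$ has $n$ linearly independent closed holomorphic $1$-forms. Together with their conjugates they give a basis of $H^1(Y,\C)$, because pluriharmonic functions on $Y$ are constant. Integrating them gives a holomorphic map to a torus of dimension $n$ which is an isomorphism on $H^1(\,\cdot\,,\Z)$. It has degree one, since $\bigwedge^{2n}H^1(Y,\Z)\to H^{2n}(Y,\Z)$ is an isomorphism. So $Y$ is bimeromorphic to a K\"ahler manifold, and has a Hodge decomposition \cite[5.21, 5.22]{DGMS}.

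It remains to see that the existence of these $n$ forms is an open and closed condition in a family of deformations of $X$. It is open because, near a fiber whose Fr\"olicher spectral sequence degenerates at $E_1$, the degeneration persists and the Hodge numbers are constant. The closed holomorphic $1$-forms are the kernel of $d$ on $(1,0)$-forms, an operator with injective symbol. The dimension of this kernel is upper semicontinuous, so the condition is closed. As the dimension is constant, the kernel varies continuously \cite{KS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.torus}]
Let $\alpha=q+cw$, with $c\ne0$ as in Proposition \ref{p.rigidB}. In either case of the theorem there is a holomorphic map $a\colon Y\to T$ of nonzero degree to a torus of dimension $4$, inducing an isomorphism on $H^1(\,\cdot\,,\Q)$. It is given by Lemma \ref{l.large} in the first case and by the Albanese map in the second. We obtain an identification of $H^1(T,\Q)$ with $K$.

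Suppose $\alpha$ is analytic on $Y$. Applying $a_*$, we see that it is analytic on $T$, hence Hodge. By Proposition \ref{p.rigidB}, the Hodge structure of $T$ is the given one or its conjugate. The conjugate structure is obtained by exchanging the pairs $(\theta_1,\theta_2)$ and $(\theta_3,\theta_4)$ in the numbering of the roots, which does not change the space of classes of weight zero. So Corollary \ref{c.weight} applies in both cases and says that $\alpha$ has weight zero. This is false, as $c\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.blowup}]
Let $\varphi$ be the endomorphism of $B$ acting on $K$ by $\theta+\iota$. Its eight eigenvalues $\theta_s\pm i$ are distinct. In $T=B\times B$ consider the subtori
$$Z_1=B\times0,\quad Z_2=0\times B,\quad Z_3=\text{diagonal},\quad Z_4=\text{graph of }\varphi.$$
They meet pairwise transversally in finitely many points. Blow up these points, and then the disjoint strict transforms of the $Z_j$. This gives a compact K\"ahler manifold $X$ with Albanese map $a\colon X\to T$. Let $W=\mathrm{pr}_1^*w$ and $\beta=a^*W$.

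Let $P\subset H^2(X,\R)$ be the annihilator of the image of $\bigwedge^{14}H^1(X,\R)$. It is spanned by the divisors $E_j$ over the $Z_j$ and the total transforms of the divisors over the points. We have
$$H^3(X,\R)=H^3(T,\R)\oplus\bigoplus_jH^1(Z_j,\R).$$
Let $F_j$ be the kernel of $H^1(T,\R)\to H^1(Z_j,\R)$. For $\xi\in P$, the kernel of multiplication by $\xi$ on $H^1(X,\R)$ is the intersection of those $F_j$ for which $E_j$ occurs in $\xi$. These kernels form a finite set of subspaces, which contains the $F_j$ and depends only on the cohomology algebra.

Let $Y$ be a deformation of $X$. By Lemma \ref{l.large}, the circle acts on $H^*(Y,\R)$ by algebra automorphisms, with $z$ acting by $z^{p-q}$ in type $(p,q)$. Being connected, it preserves each $F_j$. The rational forms of the $F_j$ are
$$0\oplus K,\qquad K\oplus0,\qquad\{(\eta,-\eta)\},\qquad\{(\varphi^*\eta,-\eta)\}.$$
So the complex structure on $H^1(Y,\R)$ is $J\oplus J$, where $J$ commutes with $\varphi^*$. There are finitely many such $J$. By continuity, the Hodge structure on $H^1(Y,\Q)$ is that of $X$.

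In particular $\beta$ has type $(2,2)$ on $Y$, and the torus of Lemma \ref{l.large} is $T$. The pushforward $H^4(Y,\Q)\to H^4(T,\Q)$ is determined by cup products and orientations, so it is identified with $a_*$. By Corollary \ref{c.weight}, the single map $a_*$ sends the analytic classes of every deformation into weight zero. But $a_*\beta=W$ does not have weight zero.
\end{proof}

\subsection{Slopes and bimeromorphic maps}
We turn to Theorem \ref{t.chain}. Let $\cF$ be a coherent sheaf of rank $\rho>0$ on a $K$-torus $T$, with simple factors of ranks $\rho_j$ and slopes $\ell_j$. Let $S(\cF)$ be the set of the $\ell_j$, and let $D(\cF)\subset\NS(T)$ be the span of their differences. Define
$$Q(\cF)=\sum_j\rho_j\bigl(\ell_j-c_1(\cF)/\rho\bigr)^2\in S^2\NS(T).$$
Since the $\rho_j$ are positive, $Q(\cF)$ has support $D(\cF)$. By (\ref{e.ch}),
\begin{equation} \label{e.variance}
\overline{Q(\cF)}=2\ch_2(\cF)-c_1(\cF)^2/\rho.
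\end{equation}

Let $Y$ be a compact K\"ahler manifold whose Albanese map $a\colon Y\to T$ is surjective, with $T$ a $K$-torus. The fibers of $a$ are connected. Indeed, $T$ has no divisors, so the finite part of the Stein factorization is \'etale by purity, and it is then trivial by the universal property of $a$. Put
$$M(Y)=\sum_LD(a_*L)\subset\NS(T),$$
where $L$ runs over the line bundles on $Y$ with $a_*L\ne0$.

\begin{lemma} \label{l.slopes}
Suppose that $Y$ has a line bundle $L$ which is ample relative to $a$.
\begin{itemize}
\item[(i)] $M(Y)=D(a_*L^k)$ for all large $k$.
\item[(ii)] If $\pi\colon Y'\to Y$ is a bimeromorphic morphism of compact K\"ahler manifolds, then $M(Y')=M(Y)$.
\item[(iii)] $\dim M(Y)\le\dim Y-\dim T$.
\end{itemize}
\end{lemma}

\begin{proof}
For line bundles $L_1$ and $L_2$ with nonzero direct images, we claim that
\begin{equation} \label{e.sum}
S(a_*L_1)+S(a_*L_2)\subset S\bigl(a_*(L_1\otimes L_2)\bigr).
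\end{equation}
By Theorem \ref{t.sheaves}(iii), each $\ell_j\in S(a_*L_j)$ is the slope of a nonzero pure subsheaf $\cF_j\subset a_*L_j$. The preimage in $Y$ of a connected open set is connected, so products of nonzero local sections are nonzero. Thus $\cF_1\otimes\cF_2$ has nonzero image in the torsion-free sheaf $a_*(L_1\otimes L_2)$. This image is pure of slope $\ell_1+\ell_2$ by Theorem \ref{t.sheaves}(iv), which proves (\ref{e.sum}).

Let $\pi$ be as in (ii), put $a'=a\pi$, and let $L'$ be a line bundle on $Y'$ with $a'_*L'\ne0$. For large $k$, the sheaf
$$a'_*(\pi^*L^k\otimes L'^{-1})=a_*(L^k\otimes\pi_*L'^{-1})$$
is nonzero. So (\ref{e.sum}), applied on $Y'$, gives
$$D(a'_*L')\subset D(a'_*\pi^*L^k)=D(a_*L^k).$$
Finitely many $L'$ suffice to span $M(Y')$. Hence $M(Y')=D(a_*L^k)$ for all large $k$. Taking $\pi$ to be the identity gives (i), and (ii) follows.

If $d=\dim M(Y)$, then $S(a_*L^k)$ contains $d+1$ affinely independent points for some $k$. By (\ref{e.sum}), the sheaf $a_*L^{km}$ has at least $\binom{m+d}{d}$ distinct slopes. Its rank is $O(m^{\dim Y-\dim T})$, and (iii) follows.
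\end{proof}

Now let $Y$ be a compact K\"ahler manifold of dimension $12$ with $b_1(Y)=16$, and let $a\colon Y\to T$ be its Albanese map. For the moment $T$ need not be a $K$-torus. Consider the condition
\begin{equation} \tag{$*$}
a\text{ is surjective, and }a^*\colon H^{2,0}(T)\to H^{2,0}(Y)\text{ is bijective.}
\end{equation}
Call a class $\xi\in H^2(Y,\Q)$ {\it normalized} if $a_*(\xi^4)\ne0$ and $a_*(\xi^5)=0$. Call it a {\it polarization} if, in addition, $\xi+a^*\eta$ is a K\"ahler class for some real $(1,1)$-class $\eta$ on $T$.

\begin{lemma} \label{l.polarization}
Assume $(*)$. Every normalized class has type $(1,1)$. A polarization exists, and every polarization has a positive multiple which is the class of a relatively ample line bundle.
\end{lemma}

\begin{proof}
Write a normalized class as $\xi=\xi'+a^*\gamma$, with $\xi'$ of type $(1,1)$ and $\gamma$ of type $(2,0)+(0,2)$. Then
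$$0=a_*(\xi^5)=a_*(\xi'^5)+5\,a_*(\xi^4)\,\gamma.$$
The first term on the right has type $(1,1)$, so $\gamma=0$.

Let $\kappa\in H^2(Y,\Q)$ be so close to a K\"ahler class that $\kappa^{1,1}$ is K\"ahler and $a_*(\kappa^4)>0$. Put $\gamma=a_*(\kappa^5)/(5a_*(\kappa^4))$. Then $\xi=\kappa-a^*\gamma$ is normalized. It has type $(1,1)$, so $\xi+a^*\gamma^{1,1}=\kappa^{1,1}$ and $\xi$ is a polarization.

A positive multiple of a polarization is the class of a holomorphic line bundle. This bundle has a metric of positive curvature over the preimage of each small ball in $T$, so it is relatively ample.
\end{proof}

Suppose also that $H^1(Y,\Q)$ is identified with $K^2$ as a vector space. Call $Y$ {\it admissible} if $(*)$ holds, the identification respects the Hodge structures, and $M(Y)$ is the space $M$ of Example \ref{e.M}.

\begin{prop} \label{p.admissible}
A manifold linked to an admissible manifold is admissible.
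\end{prop}

\begin{proof}
The Albanese map and the holomorphic $2$-forms are bimeromorphic invariants. Two bimeromorphic compact K\"ahler manifolds are dominated bimeromorphically by a third. So Lemmas \ref{l.polarization} and \ref{l.slopes}(ii) show that admissibility is a bimeromorphic invariant.

Let $(Y_t)$ be a family with K\"ahler fibers and Albanese maps $a_t\colon Y_t\to T_t$, and suppose $Y_0$ is admissible. The maps $a_t^*$ and $a_{t*}$ on cohomology, and the class $\td(Y_t)$, are independent of $t$. Since $a_0^*$ is injective, so is $a_t^*$, and $a_t$ is surjective. The Hodge numbers are constant, so $(*)$ holds for every $t$.

We show next that the Hodge structure on $H^1$ is constant. Let $\xi=c_1(L)$ be a polarization on $Y_0$. For large $k$ the higher direct images of $L^k$ vanish, and (\ref{e.rr}) gives
\begin{equation} \label{e.direct}
\ch(a_{0*}L^k)=a_{0*}\bigl(e^{k\xi}\td(Y_0)\bigr).
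\end{equation}
The class $\xi$ is normalized on each $Y_t$, so it has type $(1,1)$ there by Lemma \ref{l.polarization}. Hence the components of (\ref{e.direct}) are Hodge classes on every $T_t$. By (\ref{e.variance}), the same is true of $\overline Q$, where $Q=Q(a_{0*}L^k)$. For large $k$ the support of $Q$ is $M$, by Lemma \ref{l.slopes}(i). Proposition \ref{p.rigidM}(i) and continuity now show that the Hodge structure on $H^1(Y_t,\Q)$ does not depend on $t$.

In particular $M(Y_t)$ is defined for every $t$. Fix a point $u$ of the disc, and a polarization $\xi$ on $Y_u$ which comes from an integral class. A K\"ahler class $\xi+a_u^*\eta$ has type $(1,1)$ on all fibers. By the stability of K\"ahler metrics \cite{KS}, it is K\"ahler on $Y_t$ for $t$ in a neighborhood of $u$.

For such $t$, choose line bundles $L_u$ on $Y_u$ and $L_t$ on $Y_t$ of class $\xi$. They are relatively ample. For large $k$, the elements $Q(a_{u*}L_u^k)$ and $Q(a_{t*}L_t^k)$ have supports $M(Y_u)$ and $M(Y_t)$, both of dimension at most $4$, by Lemma \ref{l.slopes}. They have the same image in $H^4$, by Riemann--Roch and (\ref{e.variance}). By Proposition \ref{p.rigidM}(ii), if either support is $M$ then so is the other. The set of $t$ with $M(Y_t)=M$ is therefore open and closed. It contains $0$, so every fiber is admissible.
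\end{proof}

\begin{proof}[Proof of Theorem \ref{t.chain}]
Let $T=B\times B$, and choose line bundles $L_1,\dots,L_4$ on $T$ whose first Chern classes form a basis of $M$. Let
$$X=\bP(\cO\oplus L_1)\times_T\cdots\times_T\bP(\cO\oplus L_4).$$
This is a compact K\"ahler manifold of dimension $12$ with Albanese torus $T$, and it satisfies $(*)$. The direct image of $\cO(k,k,k,k)$ is the sum of the line bundles $L_1^{n_1}\otimes\cdots\otimes L_4^{n_4}$ with $0\le n_j\le k$. So $M(X)=M$ by Lemma \ref{l.slopes}(i), and $X$ is admissible. Let $W=\mathrm{pr}_1^*w\in\bigwedge^4H^1(X,\Q)$.

If $Y$ is linked to $X$, it is admissible by Proposition \ref{p.admissible}. Its Albanese map $a$ therefore goes to a $K$-torus, and the class $a^*W$ defined by $W$ is Hodge. Let $c_1(L)$ be a polarization on $Y$. If $a^*W$ were analytic, then
$$a_*\bigl(a^*W\cdot c_1(L)^4\bigr)=a_*\bigl(c_1(L)^4\bigr)\,W$$
would be analytic as well. It is a nonzero multiple of $W$, so it does not have weight zero. This contradicts Corollary \ref{c.weight}.
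\end{proof}

\begin{thebibliography}{DGMS}

\bibitem[AH]{AH} M. F. Atiyah and F. Hirzebruch, {\it Analytic cycles on complex manifolds}, Topology {\bf 1} (1962), 25--45.

\bibitem[BS]{BS} S. Bando and Y.-T. Siu, {\it Stable sheaves and Einstein--Hermitian metrics}, in Geometry and Analysis on Complex Manifolds, World Scientific, 1994, 39--50.

\bibitem[Ca]{Ca} F. Catanese, {\it Deformation in the large of some complex manifolds, I}, Ann. Mat. Pura Appl. {\bf 183} (2004), 261--289.

\bibitem[DGMS]{DGMS} P. Deligne, P. Griffiths, J. Morgan and D. Sullivan, {\it Real homotopy theory of K\"ahler manifolds}, Invent. Math. {\bf 29} (1975), 245--274.

\bibitem[De]{De} J.-P. Demailly, {\it Complex Analytic and Differential Geometry}, online book, 2012.

\bibitem[DEP]{DEP} J.-P. Demailly, T. Eckl and T. Peternell, {\it Line bundles on complex tori and a conjecture of Kodaira}, arXiv:math/0212243.

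\bibitem[KS]{KS} K. Kodaira and D. C. Spencer, {\it On deformations of complex analytic structures, III}, Ann. of Math. {\bf 71} (1960), 43--76.

\bibitem[Le]{Le} R. Levy, {\it The Riemann--Roch theorem for complex spaces}, Acta Math. {\bf 158} (1987), 149--188.

\bibitem[Sc]{Sc} G. Scheja, {\it Riemannsche Hebbarkeitss\"atze f\"ur Cohomologieklassen}, Math. Ann. {\bf 144} (1961), 345--360.

\bibitem[Ve]{Ve} M. Verbitsky, {\it Coherent sheaves on generic compact tori}, arXiv:math/0310329.

\bibitem[Vo1]{Vo1} C. Voisin, {\it A counterexample to the Hodge conjecture extended to K\"ahler varieties}, Int. Math. Res. Not. (2002), no.~20, 1057--1075; arXiv:math/0112247.

\bibitem[Vo2]{Vo2} C. Voisin, {\it On the homotopy types of compact K\"ahler and complex projective manifolds}, Invent. Math. {\bf 157} (2004), 329--343.

\bibitem[Vo3]{Vo3} C. Voisin, {\it On the homotopy types of K\"ahler manifolds and the birational Kodaira problem}, J. Differential Geom. {\bf 72} (2006), 43--71.

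\bibitem[Zu]{Zu} S. Zucker, {\it The Hodge conjecture for cubic fourfolds}, Compositio Math. {\bf 34} (1977), 199--209.

\end{thebibliography}

\end{document}
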